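# Generic vanishing and coherent sheaves on subvarieties in Hopf manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ornea and Verbitsky showed that a reflexive sheaf on a normal subvariety of dimension $\geq 3$ in a Hopf manifold comes from an algebraic sheaf on the covering cone. They deduced a structure theorem and filtrability. We find all coherent sheaves for which this structure theorem holds, on a complex subspace of any dimension, possibly non-normal or non-reduced. They are exactly the sheaves which have no cohomology after a twist by some flat line bundle of the Hopf manifold. For torsion-free sheaves in dimension $\geq 2$, the condition is $\chi(F)=0$. An arbitrary coherent sheaf is algebraic wherever its depth is at least 3. The proofs rest on the Andreotti–Grauert theorem, and use neither extension theorems for sheaves nor gauge theory.

## 1. Introduction

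### 1.1. Algebraic sheaves on Hopf manifolds

Let $\gamma\in GL(n,\mathbb C)$ have all eigenvalues of absolute value $<1$. Put $W=\mathbb C^n\setminus 0$, and let $p:W\to H=W/\langle\gamma\rangle$ be the projection to the linear Hopf manifold. We always take $n\geq 3$. This loses nothing, because every Hopf manifold embeds in such an $H$ ([OV2], [OV3, §5.5]).

Throughout, $M\subset H$ is a closed complex subspace. A **subvariety** is a reduced subspace, and a **sheaf** is a coherent analytic sheaf. We regard sheaves on $M$ as sheaves on $H$, that is, as $\gamma$-equivariant sheaves on $W$. The dimension of a sheaf is that of its support.

For $\lambda\in\mathbb C^*$, let $L_\lambda$ be the flat line bundle whose sections are the functions with $\gamma^*f=\lambda f$. We write $F(\lambda)=F\otimes L_\lambda$.

**Definition 1.1:** Let $R=\mathbb C[z_1,\dots,z_n]$. A **$\gamma$-module** is a finitely generated $\gamma$-equivariant $R$-module which is a union of finite-dimensional $\gamma$-invariant subspaces. A $\gamma$-module $N$ defines an equivariant sheaf on $W$, hence a sheaf $N_H$ on $H$. Sheaves isomorphic to some $N_H$ are called **algebraic**.

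The main theorem of [OV3] concerns a reflexive sheaf $F$ on a normal subvariety $M$ with $\dim M\geq 3$. Such an $F$ is algebraic. It has a filtration whose quotients are, up to twists by the $L_\lambda$, pullbacks from a projective orbivariety. Consequently it is **filtrable**, meaning that it has a filtration with quotients of rank $\leq 1$.

All three hypotheses are used to apply Siu's extension theorem [Si]. In [OV3, §1.3] it is left open whether the results hold for some or all torsion-free sheaves. We replace the three hypotheses by one necessary and sufficient condition, which answers this question.

### 1.2. Earlier work and the method

Filtrability on classical and diagonal Hopf manifolds of dimension $\geq 3$ is due to Verbitsky ([Ve2], [Ve3]). Mall [Ma] studied bundles with trivial pullback to $W$. Moraru [Mo, §3.1] showed that topologically trivial bundles on diagonal Hopf surfaces are filtered by subbundles. Non-filtrable bundles on surfaces are constructed in [BP], [AT] and [BM].

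On an elliptic curve $\mathbb C^*/q^{\mathbb Z}$, our criterion amounts to two known descriptions of semistable bundles of degree zero. One is by $q$-difference modules which extend over the origin [BG]. The other is by the existence of a twist without cohomology ([At], compare [Fa]).

Our argument follows the plan of Serre's GAGA [Se], with the family $L_\lambda$ in place of $\mathcal O(k)$. For $|\lambda|<1$ these bundles are positive in all directions but one, a feature used on Vaisman manifolds in [Ve1] and [OV1]. This kills cohomology in degrees $\geq 2$. Then $H^1$ is controlled by the Euler characteristic, which does not depend on $\lambda$. The idea of combining $\chi=0$ with restriction to an elliptic curve appears, for Hopf surfaces, in [Mo, Proposition 3.1].

### 1.3. Main results

**Theorem 1.2:** Let $F$ be a sheaf on a closed complex subspace $M\subset H$. The following are equivalent.

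- **(i)** $F$ is algebraic.
- **(ii)** $p^*F$ extends to a $\gamma$-equivariant coherent sheaf on $\mathbb C^n$.
- **(iii)** $F$ has a finite filtration with quotients $\mathcal O_{Y_i}(\lambda_i)$, where the $Y_i\subset M$ are irreducible subvarieties of positive dimension.
- **(iv)** $F$ has a finite resolution by vector bundles on $H$.
- **(v)** $H^0(M,F(\lambda))=H^1(M,F(\lambda))=0$ for some $\lambda\in\mathbb C^*$.
- **(vi)** $\chi(F)=0$, and $\chi(F')\leq 0$ for every subsheaf $F'\subset F$.

They are also equivalent to the existence of a filtration as in the structure theorem of [OV3].

**Proof:** Theorem 4.3 and Corollary 4.5. ∎

**Theorem 1.3:** Suppose that $F$ has no non-zero subsheaf of dimension $\leq 1$. This holds, for instance, if $F$ is torsion-free on an irreducible subvariety of dimension $\geq 2$. Then $\chi(F)\leq 0$, with equality if and only if $F$ is algebraic.

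**Proof:** Theorem 5.2. ∎

Equality is automatic under the hypotheses of [OV3], and also for vector bundles on non-normal irreducible subvarieties of dimension $\geq 3$ (Corollary 5.4). It can fail for reflexive sheaves on non-normal threefolds (Example 5.7). The next theorem has no hypothesis on $F$.

**Theorem 1.4:** Every sheaf $F$ on $M$ has a natural morphism to an algebraic sheaf $F^a$ on $M$, which is an isomorphism at all points where $\operatorname{depth}F\geq 3$. If $F$ has no non-zero subsheaf of dimension $\leq 2$, then $F\subset F^a$ and $\dim F^a/F\leq 1$.

**Proof:** Theorem 5.5. ∎

Filtrability says nothing about torsion sheaves, so we also use a finer notion. A sheaf is **completely filtrable** if it has a finite filtration in which each quotient is torsion-free of rank one on some irreducible subvariety, possibly a point. Let $T_jF$ be the largest subsheaf of $F$ of dimension $\leq j$.

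**Theorem 1.5:** A sheaf $F$ is completely filtrable if and only if $T_2F/T_1F$ is. This holds whenever $\chi(T_2F/T_1F)=0$. An irreducible subvariety of $H$ carries a non-filtrable sheaf if and only if it is a surface.

**Proof:** Theorem 6.1 and Proposition 6.2. ∎

## 2. Generic vanishing on Hopf manifolds

In this section we show that a general twist of any sheaf has cohomology only in degrees 0 and 1.

### 2.1. Flat bundles and the Andreotti–Grauert theorem

**Definition 2.1:** Let $U$ be a finite-dimensional vector space with an automorphism $a$. Make $R\otimes U$ a $\gamma$-module by $\gamma^*(f\otimes u)=\gamma^*f\otimes a(u)$. The sheaves $(R\otimes U)_H$ are called **flat bundles**.

For example, $L_\lambda$ corresponds to $U=\mathbb C$ and $a=\lambda^{-1}$. Sums and duals of flat bundles are flat.

Write $\gamma=e^{-\Xi}$, and fix the Hermitian norm $\|v\|^2=\int_0^\infty|e^{-t\Xi}v|^2dt$. Then $\frac{d}{ds}\|e^{s\Xi}v\|^2>0$ for $v\neq0$. In particular $\gamma(\Omega)\Subset\Omega$ for each ball $\Omega$ centered at $0$.

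**Theorem 2.2** ([AG, Théorème 14])**:** Let $\Theta$ be a complex manifold with a smooth exhaustion function whose Levi form has at least $\dim\Theta-1$ positive eigenvalues outside a compact set. Then $\dim H^i(\Theta,G)<\infty$ for every coherent sheaf $G$ and all $i\geq 2$. ∎

The following is the Andreotti–Grauert vanishing theorem for $L_q$. We include the standard deduction.

**Proposition 2.3:** Let $F$ be a sheaf on $H$, and let $0<|q|<1$. Then $H^i(H,F(q^k))=0$ for all $i\geq 2$ and $k\gg0$.

**Proof. Step 1:** Define $\varphi:W\to\mathbb R$ by $\varphi(e^{s\Xi}v)=s$ for $\|v\|=1$. This is a smooth submersion with $\varphi\circ\gamma=\varphi-1$. Its level sets are ellipsoids, and it increases outwards. Hence its Levi form is positive definite on $\ker\partial\varphi$.

The total space $\Theta$ of $L_q^{-1}$ is the quotient of $W\times\mathbb C$ by $(z,w)\mapsto(\gamma z,q^{-1}w)$. Put $c=-2\log|q|>0$. The function $\psi=|w|^2e^{c\varphi}$ descends to an exhaustion of $\Theta$. Where $w\ne0$, its Levi form on a vector $(v,b)$ with $\partial\varphi(v)=0$ equals
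$$\psi\cdot\big(c\operatorname{Levi}_\varphi(v)+|b/w|^2\big).$$
So it has at least $n=\dim\Theta-1$ positive eigenvalues, and Theorem 2.2 applies.

**Step 2:** Let $\varpi:\Theta\to H$ be the projection. Sections of $F(q^k)$ are the sections of $\varpi^*F$ homogeneous of degree $k$ in $w$. Inclusion of polynomials in $w$, followed by reduction modulo $w^m$, gives maps
$$\bigoplus_{k=0}^{m-1}H^i(H,F(q^k))\to H^i(\Theta,\varpi^*F)\to\bigoplus_{k=0}^{m-1}H^i(H,F(q^k)).$$
Their composition is the identity. For $i\geq2$ the middle space is finite-dimensional and independent of $m$, so only finitely many summands are non-zero. ∎

### 2.2. Cohomology of a general twist

Let $u$ be the coordinate on $\mathbb C^*$. Let $\mathcal L$ be the line bundle on $H\times\mathbb C^*$ whose sections satisfy $f(\gamma z,u)=uf(z,u)$. By Grauert's direct image theorem, the sheaves
$$\mathcal R^i(F)=R^i\mathrm{pr}_{2*}(\mathrm{pr}_1^*F\otimes\mathcal L)$$
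are coherent on $\mathbb C^*$.

Fix $\lambda$ and put $t=u-\lambda$. Then $B_{\lambda,m}=\mathrm{pr}_{1*}(\mathcal L/t^m\mathcal L)$ is a flat bundle of rank $m$, and $B_{\lambda,1}=L_\lambda$. Multiplication by $t^m$ is injective on $\mathrm{pr}_1^*F\otimes\mathcal L$. Taking stalks of direct images at $\lambda$ gives exact sequences
$$0\to\mathcal R^i(F)_\lambda/t^m\to H^i(H,F\otimes B_{\lambda,m})\to\ker\big(t^m\,|\,\mathcal R^{i+1}(F)_\lambda\big)\to0.\tag{2.1}$$

**Definition 2.4:** Let $g^i(F)$ be the rank of $\mathcal R^i(F)$. We call $F$ **generically acyclic** if all $g^i(F)$ vanish.

Take $m=1$ in (2.1). It shows that $h^i(F(\lambda))\geq g^i(F)$ for all $\lambda$. Equality holds for **general** $\lambda$, meaning outside a countable set. The torsion terms cancel in the alternating sum, so $\chi(F(\lambda))=\chi(F)$ for all $\lambda$.

**Lemma 2.5:** Let $\phi:F\to G$ be a morphism of sheaves with $H^*(F)=H^*(G)=0$. Suppose that $H^i(\ker\phi)=0$ for $i\geq2$. Then $\ker\phi$ and $\operatorname{coker}\phi$ have no cohomology.

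**Proof:** We have $H^0(\operatorname{im}\phi)\subset H^0(G)=0$, and $H^i(\operatorname{im}\phi)=H^{i+1}(\ker\phi)=0$ for $i\geq1$. Now apply the two long exact sequences. ∎

**Corollary 2.6:**

- **(a)** $g^i(F)=0$ for $i\geq2$. Hence $\chi(F)=g^0(F)-g^1(F)$.
- **(b)** If $F'\subset F$, then $g^0(F')\leq g^0(F)$ and $g^1(F/F')\leq g^1(F)$.
- **(c)** Generically acyclic sheaves are closed under kernels, cokernels and extensions.
- **(d)** Every vector bundle $E$ on $H$ is generically acyclic.

**Proof:** Part (a) follows from Proposition 2.3. Parts (b) and (c) follow from (a) and Lemma 2.5 after a general twist. Serre duality gives $g^i(E)=g^{n-i}(E^*\otimes K_H)$. This vanishes for $i\leq1$ because $n\geq3$, which proves (d). ∎

## 3. Sheaves generated by flat bundles

This section produces sections of sheaves. It takes the place of Siu's extension theorem.

### 3.1. Sheaves without twisted cohomology

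**Definition 3.1:** A sheaf $F$ is **negligible** if for every $\lambda\in\mathbb C^*$ and every $q$ with $0<|q|<1$, we have $H^*(H,F(\lambda q^k))=0$ for $k\gg0$.

Twists of negligible sheaves are negligible. By Proposition 2.3 and Lemma 2.5, so are kernels and cokernels of morphisms between them.

**Proposition 3.2:** A negligible sheaf is zero.

**Proof. Step 1:** Choose linear coordinates with $\gamma^*z_j\equiv\alpha_jz_j$ modulo $z_1,\dots,z_{j-1}$. Let $H_j\subset H$ be the submanifold $z_1=\dots=z_j=0$, so that $H_0=H$ and $H_n=\emptyset$.

Suppose the proposition fails. Take the largest $j$ for which there is a non-zero negligible $\mathcal O_{H_j}$-module $F$, and put $\alpha=\alpha_{j+1}$. On $H_j$, the coordinate $z_{j+1}$ is a section of $L_\alpha$. The kernel and cokernel of $z_{j+1}:F\to F(\alpha)$ are negligible $\mathcal O_{H_{j+1}}$-modules, so they vanish.

It follows that $F(\lambda)\cong F(\lambda\alpha^k)$ for all $k$. Hence $H^*(F(\lambda))=0$ for every $\lambda$. By Nakayama's lemma, the support of $F$ also misses $H_{j+1}$.

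**Step 2:** The function $z_{j+1}$ induces a map $f$ from $H_j\setminus H_{j+1}$ to the elliptic curve $C=\mathbb C^*/\alpha^{\mathbb Z}$. Its fibers are affine spaces, so it is finite on the compact set $\operatorname{Supp}F$. Thus $G=f_*F$ is a non-zero coherent sheaf on $C$.

Every $P\in\operatorname{Pic}^0(C)$ is given by a constant multiplier, so $f^*P$ is the restriction of some $L_\lambda$. Therefore $H^*(C,G\otimes P)=0$ for all such $P$. Then $G$ has no torsion, and each of its indecomposable summands has degree zero. By [At, Theorem 5], an indecomposable bundle of degree zero has a non-zero section after a twist by some $P\in\operatorname{Pic}^0(C)$. This is a contradiction. ∎

### 3.2. A version of Theorem A

Ascending chains of subsheaves of a sheaf on a compact space are stationary [GR, Chapter 5, §6]. Hence every $F$ has a largest subsheaf $F^+$ which is a quotient of a flat bundle. By Corollary 2.6, $g^1(F^+)=0$.

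**Theorem 3.3:** A sheaf $F$ on $H$ is a quotient of a flat bundle if and only if $g^1(F)=0$.

**Proof. Step 1:** Necessity has just been noted. Assume $g^1(F)=0$, and suppose that $Q=F/F^+$ is non-zero. Then $g^1(Q)=0$, so $\chi(Q)\geq0$.

By Proposition 3.2, there are $\lambda$ and $0<|q|<1$ such that $H^*(Q(\lambda q^k))\neq0$ for infinitely many $k>0$. Put $\mu=\lambda q^k$ for a large such $k$. By Proposition 2.3, neither $Q(\mu)$ nor $F^+(\mu)$ has cohomology in degrees $\geq2$.

The numbers $h^0(Q(\mu))\geq h^1(Q(\mu))$ are therefore not both zero. So there is a non-zero section $s\in H^0(Q(\mu))$.

**Step 2:** We remove the obstruction to lifting $s$ by thickening $L_\mu$. Put $t=u-\mu$.

Since $H^2(F^+(\mu))=0$, the sequence (2.1) and Nakayama's lemma give $\mathcal R^2(F^+)_\mu=0$. Hence
$$H^1(H,F^+\otimes B_{\mu,m})=A/t^mA,\qquad\text{where } A=\mathcal R^1(F^+)_\mu.$$
The module $A$ is finitely generated of rank $g^1(F^+)=0$. Choose $m$ with $t^{m-1}A=0$.

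Multiplication by $t^{m-1}$ defines an inclusion of a subbundle $\iota:L_\mu\to B_{\mu,m}$. The induced map $H^1(F^+(\mu))\to H^1(F^+\otimes B_{\mu,m})$ is $t^{m-1}:A/tA\to A/t^mA$, which is zero.

Thus the non-zero section $\iota(s)$ of $Q\otimes B_{\mu,m}$ has zero coboundary, and lifts to $F\otimes B_{\mu,m}$. The lift is a morphism $B_{\mu,m}^*\to F$ whose image is not contained in $F^+$. This contradicts the definition of $F^+$. ∎

## 4. GAGA for coherent sheaves on Hopf manifolds

### 4.1. Equivariant sheaves on $\mathbb C^n$

We first remove reflexivity from the GAGA theorem for closed cones in [OV3, §9]. The use of compact operators is taken from that paper.

**Lemma 4.1:** Every morphism of flat bundles $(R\otimes U_1)_H\to(R\otimes U_0)_H$ comes from a morphism of $\gamma$-modules $R\otimes U_1\to R\otimes U_0$.

**Proof:** Let $a_i$ be the automorphism of $U_i$. The morphism is a holomorphic matrix $\phi$ on $W$ which is fixed by the operator $\phi\mapsto a_0(\phi\circ\gamma)a_1^{-1}$. It extends to $\mathbb C^n$ by Hartogs' theorem, and each homogeneous Taylor component is fixed too. In large degrees all eigenvalues of the operator have absolute value $<1$. So $\phi$ is polynomial. ∎

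**Proposition 4.2:** Every $\gamma$-equivariant coherent sheaf $G$ on $\mathbb C^n$ has an equivariant presentation
$$\mathcal O\otimes U_1\to\mathcal O\otimes U_0\to G\to0,$$
with $U_0,U_1$ as in Definition 2.1. In particular, $G$ is the analytification of a $\gamma$-module.

**Proof. Step 1:** Take minimal generators $s_1,\dots,s_r$ of the stalk $G_0$, and write $\gamma^*s_j=\sum_i b_{ij}s_i$. The matrix $b(0)$ is invertible. Choose a small ball $\Omega$ on which $b$ is holomorphic and bounded.

Let $\mathcal B$ be the Banach space of bounded holomorphic maps $\Omega\to\mathbb C^r$. The operator $\Phi f=b\cdot(f\circ\gamma)$ on $\mathcal B$ is compact by Montel's theorem. The map $\mathcal B\to G_0$, $f\mapsto\sum f_js_j$, intertwines $\Phi$ with $\gamma^*$.

Fix $\epsilon>0$ smaller than the absolute values of all eigenvalues of $b(0)$. Riesz theory gives a $\Phi$-invariant splitting $\mathcal B=\mathcal B'\oplus\mathcal B''$, where $\dim\mathcal B'<\infty$ and $\Phi|_{\mathcal B''}$ has spectral radius $<\epsilon$. For $f\in\mathcal B''$ we have
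$$f(0)=b(0)^{-k}(\Phi^kf)(0)\longrightarrow0\quad(k\to\infty).$$
So evaluation at $0$ maps $\mathcal B'$ onto $\mathbb C^r$. By Nakayama's lemma, the image $U_0$ of $\mathcal B'$ generates $G_0$. It is finite-dimensional and $\gamma$-invariant.

**Step 2:** We obtain an equivariant surjection $\mathcal O\otimes U_0\to G$ on a smaller ball $\Omega'$. By equivariance it extends to a surjection on $\bigcup_k\gamma^{-k}(\Omega')=\mathbb C^n$. Repeat the construction for its kernel. The last assertion follows from Lemma 4.1. ∎

### 4.2. The algebraicity criterion

**Theorem 4.3:** Each of the conditions (i)–(vi) of Theorem 1.2 is equivalent to generic acyclicity of $F$.

**Proof. Step 1: conditions (i), (ii), (iv) and (v).** Condition (v) is generic acyclicity, by Corollary 2.6(a). Clearly (i) implies (ii). By Proposition 4.2 and Corollary 2.6(c),(d), each of (ii) and (iv) implies (v).

Assume (v). By Theorem 3.3, $F$ is a quotient of a flat bundle $B_0$. The kernel is again generically acyclic, so we can continue and obtain a resolution $\dots\to B_1\to B_0\to F\to0$ by flat bundles. Lemma 4.1, applied to $B_1\to B_0$, gives (i). The $n$-th syzygy is locally free because $H$ is smooth, which gives (iv).

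**Step 2: condition (iii).** Let $Y\subset H$ be an irreducible subvariety of positive dimension. The closure of $p^{-1}(Y)$ in $\mathbb C^n$ is analytic by the Remmert–Stein theorem, so $\mathcal O_Y$ satisfies (ii). Hence (iii) implies (v), by Corollary 2.6(c).

Conversely, let $F=N_H$ with $N\neq0$. Among the eigenvectors of $\gamma^*$ in $N$, choose $v$ whose annihilator $I$ is maximal. The ideal $I$ is $\gamma$-invariant.

Suppose that $J_1,J_2$ are invariant ideals with $J_1J_2\subset I$ and $J_2\not\subset I$. The non-zero invariant submodule $J_2v$ contains an eigenvector, and this eigenvector is killed by $I+J_1$. Hence $J_1\subset I$. Applied to powers of $\sqrt I$, this shows that $I$ is radical. Applied to ideals of invariant unions of components, it shows that $\gamma$ permutes the components of the zero set of $I$ transitively.

If that zero set is $\{0\}$, then $(Rv)_H=0$. Otherwise $(Rv)_H\cong\mathcal O_Y(\lambda)$, with $Y$ irreducible of positive dimension. Repeat the argument with $N/Rv$. The process stops because $N$ is Noetherian, and it gives (iii).

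**Step 3: condition (vi).** Condition (v) implies (vi) by Corollary 2.6(a),(b).

Conversely, every section of $F(\lambda)$ lies in $F^+(\lambda)$, and $g^1(F^+)=0$. So $g^0(F)=g^0(F^+)=\chi(F^+)$. Under (vi) this forces $g^0(F)=0$, and then $g^1(F)=-\chi(F)=0$. ∎

**Remark 4.4:** An algebraic subsheaf $F'\subset N_H$ comes from a $\gamma$-submodule of $N$. Indeed, choose a surjection $R\otimes U\to N$. The preimage of $F'$ in $(R\otimes U)_H$ is generically acyclic, hence is the image of a flat bundle, and Lemma 4.1 applies.

Applied to graphs, this shows that morphisms of algebraic sheaves are algebraic on $W$. So the algebraic structure on $p^*F$ is unique. Applied to ideal sheaves, it shows that the cone over an irreducible subvariety of positive dimension is algebraic.

### 4.3. Pullbacks from the projective orbivariety

As in [OV3, §7.3], fix a subgroup $\mathbb C^*$ of the Zariski closure of $\langle\gamma\rangle$ which acts on $\mathbb C^n$ with positive weights. Let $\pi:W\to Z=[W/\mathbb C^*]$ be the projection to the weighted projective stack. The automorphism $\gamma$ acts on $Z$.

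**Corollary 4.5:** A sheaf $F$ is algebraic if and only if it has a finite filtration with quotients $(\pi^*F_i)\otimes L_{\lambda_i}$, where the $F_i$ are $\gamma$-equivariant coherent sheaves on $Z$.

**Proof:** A $\gamma$-invariant ideal of $R$ is invariant under the Zariski closure of $\langle\gamma\rangle$, hence is homogeneous. So each $\mathcal O_{Y_i}$ in (iii) is pulled back from $Z$.

Conversely, $F_i$ is an algebraic coherent sheaf on $Z$, by GAGA for proper Deligne–Mumford stacks [PY]. It is therefore associated with the finitely generated graded module $\bigoplus_{k\geq0}H^0(Z,F_i\otimes\mathcal O_Z(k))$. The graded pieces are finite-dimensional and $\gamma$-invariant, so this is a $\gamma$-module. Finally, algebraic sheaves are closed under twists and extensions by Theorem 4.3. ∎

## 5. Duality and the Euler characteristic

In this section we use Serre duality to decide when the criterion is met.

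### 5.1. A duality formula

Put $D_jF=\mathcal Ext^{n-j}_{\mathcal O_H}(F,K_H)$. Let $\mathfrak p\subset\mathcal O_{H,x}$ be a prime in the support of $F_x$. The Auslander–Buchsbaum formula gives
$$\min\{j:(D_jF)_{\mathfrak p}\neq0\}=\dim(\mathcal O_{H,x}/\mathfrak p)+\operatorname{depth}F_{\mathfrak p}.\tag{5.1}$$
Hence $\dim D_jF\leq j$, with equality only if some stalk of $F$ has an associated prime of dimension $j$.

The analytic set $\Sigma_j(F)=\bigcup_{i\leq j}\operatorname{Supp}D_iF$ is the locus where $\operatorname{depth}F\leq j$. It contains all associated components of dimension $\leq j$. So $T_jF$ is the coherent subsheaf of sections supported on $\Sigma_j(F)$. With the convention $\dim\emptyset=-1$, we obtain
$$T_jF=0\ \Longrightarrow\ \dim D_iF<i\ \text{ for }0\leq i\leq j.\tag{5.2}$$

**Proposition 5.1:** For every sheaf $F$ and every $i$,
$$g^i(F)=g^0(D_iF)+g^1(D_{i+1}F).$$
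In particular, $D_jF$ is algebraic for all $j\geq3$.

**Proof:** Serre duality for coherent sheaves [BS, Chapter VII] identifies $H^i(H,F(\lambda))^*$ with $\operatorname{Ext}^{n-i}(F(\lambda),K_H)$. The local-to-global spectral sequence for this group has
$$E_2^{a,b}=H^a\big(H,(D_{n-b}F)(\lambda^{-1})\big).$$
For general $\lambda$ only the columns $a=0,1$ are non-zero. So it degenerates, which gives the formula.

For $j\geq3$ we get $g^0(D_jF)\leq g^j(F)=0$ and $g^1(D_jF)\leq g^{j-1}(F)=0$. ∎

### 5.2. Torsion-free sheaves

**Theorem 5.2:** If $T_1F=0$, then $\chi(F)\leq0$, with equality if and only if $F$ is algebraic.

**Proof:** By (5.2), $D_0F=0$ and $D_1F$ has finite support. Proposition 5.1 gives $g^0(F)=0$, so $\chi(F)=-g^1(F)$. Now apply Theorem 4.3. ∎

**Corollary 5.3:** A torsion-free sheaf $F$ on a smooth connected surface $M\subset H$ satisfies $c_1(F)^2\leq2c_2(F)$. Equality holds if and only if $F$ is algebraic.

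**Proof:** The canonical bundle $K$ of $M$ is algebraic, because the sheaf $\Omega^2$ of the cone gives (ii). Thus $\chi(\mathcal O_M)=\chi(K^{\otimes2})=0$, and so $K^2=0$.

For any line bundle $P$ and any $m\in\mathbb Z$, we have $0\geq\chi(P\otimes K^{\otimes m})=\chi(P)+m\,P\cdot K$. Hence $P\cdot K=0$. The Riemann–Roch formula now reads $\chi(F)=\frac12c_1(F)^2-c_2(F)$. ∎

Part (a) of the next corollary recovers the theorem of [OV3], since reflexive sheaves on normal varieties satisfy $S_2$.

**Corollary 5.4:** Let $M\subset H$ be an irreducible subvariety of dimension $\geq3$, not necessarily normal.

- **(a)** Every torsion-free sheaf on $M$ which satisfies Serre's condition $S_2$ is algebraic.
- **(b)** Every vector bundle on $M$ is algebraic.

**Proof:** In (a), the right side of (5.1) is at least $\min(\dim(\mathcal O_{H,x}/\mathfrak p)+2,\ \dim M)$. So $D_0F=D_1F=0$, and $D_2F$ has finite support. Proposition 5.1 gives $g^0(F)=g^1(F)=0$.

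For (b), let $E$ be the bundle, and let $\mathcal A$ be the direct image of the structure sheaf of the normalization. By (a), both $\mathcal A$ and $E\otimes\mathcal A$ are algebraic. We show by induction on $\dim Y$ that $\chi(E|_Y)=0$ for every irreducible $Y\subset M$ of positive dimension.

Tensor products of algebraic sheaves are algebraic. So $\mathcal A\otimes\mathcal O_Y$ has a filtration as in (iii). In it $Y$ occurs $m\geq1$ times, and the other $Y_i$ are proper subvarieties of $Y$. Tensoring with $E$ and using induction gives
$$0=\chi(E\otimes\mathcal A\otimes\mathcal O_Y)=m\,\chi(E|_Y).$$
Take $Y=M$ and apply Theorem 5.2. ∎

### 5.3. Arbitrary coherent sheaves

**Theorem 5.5:** For every sheaf $F$ on $M$ there is a natural morphism $F\to F^a$ to an algebraic sheaf on $M$, which is an isomorphism outside $\Sigma_2(F)$. If $T_2F=0$, it is injective and its cokernel has dimension $\leq1$.

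**Proof. Step 1:** Let $\mathbb D=R\mathcal Hom(-,K_H[n])$. This is an involution of the derived category of complexes with bounded coherent cohomology, and $\mathcal H^{-j}(\mathbb DF)=D_jF$.

Put $\mathcal K=\tau_{\leq-3}\mathbb DF$. The map $\mathcal K\to\mathbb DF$ is an isomorphism outside $\Sigma_2(F)$, and so is its dual $F\to\mathbb D\mathcal K$. Define $F^a=\mathcal H^0(\mathbb D\mathcal K)$. The construction is local and $\mathcal O_H$-linear, so the ideal of $M$ kills $F^a$.

**Step 2:** If $G$ is algebraic, then by Serre duality $(\mathbb DG)(\lambda)$ has no hypercohomology for general $\lambda$. The cohomology sheaves of $\mathcal K$ are algebraic by Proposition 5.1. Hence $(\mathbb D\mathcal K)(\lambda)$ has no hypercohomology for general $\lambda$.

Its hypercohomology spectral sequence has $E_2^{a,b}=H^a(H,\mathcal H^b(\mathbb D\mathcal K)(\lambda))$. For general $\lambda$ only the columns $a=0,1$ occur, so all these groups vanish. Thus $F^a$ is algebraic.

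Finally, if $T_2F=0$, then $\dim\Sigma_2(F)\leq1$ by (5.2). The kernel of $F\to F^a$ lies in $T_2F$, so it is zero. ∎

### 5.4. Two examples

Neither reflexivity nor normality can simply be dropped from the structure theorem of [OV3].

**Example 5.6:** On an irreducible subvariety of positive dimension, the ideal sheaf of a point has $\chi=-1$, so it is not algebraic. By Corollary 2.6, it is not even a quotient of a vector bundle on $H$. Compare Voisin's example on tori [Vo].

**Example 5.7:** Let $\gamma$ act on $\mathbb C^3$ by a scalar contraction, and consider the subring $\mathbb C[x,z,xy,y^2,y^3]\subset\mathbb C[x,y,z]$. It defines an irreducible threefold $M$ in a five-dimensional Hopf manifold. The normalization of $M$ is the Hopf threefold, and $M$ is singular along the elliptic curve $C=\{x=y=0\}$. With $\mathcal A$ as in Corollary 5.4, the quotient $Q=\mathcal A/\mathcal O_M$ is a line bundle of degree zero on $C$, generated on the cover by $y$.

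Take a line bundle $P$ of degree 2 on $C$, with its sequence $0\to P^{-1}\to\mathcal O_C^2\to P\to0$. Let $G\subset\mathcal O_M^2$ be the preimage of $P^{-1}$. The dual $G^*$ is reflexive.

By Hartogs' theorem, $G^*\subset\mathcal A^2$. A section of $\mathcal A^2$ lies in $G^*$ exactly when its class in $Q^2=\mathcal Hom(\mathcal O_C^2,Q)$ vanishes on $P^{-1}$. This gives an exact sequence
$$0\to G^*\to\mathcal A^2\to P\otimes Q\to0.$$
So $\chi(G^*)=-2$, and $G^*$ is not algebraic.

## 6. Filtrable sheaves

### 6.1. Reduction to dimension two

**Theorem 6.1:** A sheaf $F$ is completely filtrable if and only if $T_2F/T_1F$ is, and this holds if $\chi(T_2F/T_1F)=0$. Every sheaf on an irreducible subvariety of dimension $\neq2$ is filtrable.

**Proof:** Complete filtrability passes to subsheaves and extensions. It holds for algebraic sheaves by (iii). By Theorem 5.5, it therefore holds for $F/T_2F$. It also holds in dimension $\leq1$: filter by powers of the ideal of the reduced support, and use that compact curves are projective. So $F$ is completely filtrable if $T_2F/T_1F$ is.

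Conversely, a complete filtration of $F$ induces one of $T_2F$. Consider its image in $T_2F/T_1F$. Each new quotient either equals the old one or has dimension $\leq1$. So the image can be refined to a complete filtration.

If $\chi(T_2F/T_1F)=0$, then $T_2F/T_1F$ is algebraic by Theorem 5.2. For the last assertion, note that $T_2F$ has rank zero on an irreducible subvariety of dimension $\geq3$. ∎

### 6.2. Non-filtrable sheaves on surfaces

For completeness we check that every surface is an exception. We use the double cover construction of [AT] and [BM]. We also use the theorem of Bănică and Le Potier [BP] that every smooth compact surface of algebraic dimension zero carries a non-filtrable vector bundle.

**Proposition 6.2:** Every irreducible surface $M\subset H$ carries a non-filtrable torsion-free sheaf.

**Proof. Step 1:** If $M$ contains only finitely many irreducible curves, a resolution of $M$ has algebraic dimension zero. The direct image of a non-filtrable bundle on the resolution is non-filtrable. From now on, assume that $M$ contains infinitely many irreducible curves.

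**Step 2: a finite map to a classical Hopf surface.** Let $X\subset\mathbb C^n$ be the cone over $M$. It is algebraic and $\mathbb C^*$-invariant, by Remark 4.4 and §4.3. The automorphism $\gamma$ permutes the components of the projective curve $\Gamma=(X\setminus0)/\mathbb C^*$ transitively.

The curves in $M$ give infinitely many finite $\gamma$-orbits in $\Gamma$. An automorphism of an irreducible projective curve with infinitely many periodic points has finite order. Hence some power $\gamma^m$ acts trivially on $\Gamma$.

Choose homogeneous $h_1,h_2\in\mathbb C[X]$ of the same degree $d>0$, such that $h_1$ has finitely many zeros on $\Gamma$ and $h_2$ vanishes nowhere on their $\gamma$-orbits. Since $\gamma^m$ preserves each $\mathbb C^*$-orbit, it multiplies all functions of degree $d$ by one function $q$. This function equals $(\gamma^m)^*h_i/h_i$ where $h_i\neq0$, so it is holomorphic on $\Gamma$. It is also $\gamma$-invariant, hence constant.

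The functions $f_i=\prod_{k=0}^{m-1}(\gamma^k)^*h_i$ satisfy $\gamma^*f_i=qf_i$, so $0<|q|<1$. They are homogeneous and have no common zero on $X\setminus0$. Therefore they define a finite surjective map
$$f:M\to S=(\mathbb C^2\setminus0)/q^{\mathbb Z}.$$

**Step 3: the bundle.** Let $\rho:S\to\mathbb P^1$ be the projection, with fiber $C=\mathbb C^*/q^{\mathbb Z}$. Then $\rho^*\mathcal O(1)=L_q$. Choose a double cover $\wp:C\to\mathbb P^1$ with $\wp(u)=\wp(u^{-1})$. Arrange that for one of its branch points $b$, the map $f$ is an unramified covering near a general point of $\rho^{-1}(b)$.

The surface $S'=S\times_{\mathbb P^1}C$ has a line bundle $\mathcal N$ whose restriction to the fiber over $[u]\in C$ is $L_u$. Indeed, local lifts of $[u]$ to $\mathbb C^*$ define such bundles over discs in $C$. On overlaps they differ by powers of $L_q$, which is pulled back from $C$. So they define a section of the first direct image of $\mathcal O^*_{S'}$ on $C$. This section comes from $\operatorname{Pic}(S')$, because $H^2(C,\mathcal O_C^*)=0$.

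Let $\sigma:M'=M\times_{\mathbb P^1}C\to M$ be the induced flat double cover, with involution $\iota$. It is reduced. It is irreducible because of the ramification over $b$. Let $\mathcal N'$ be the pullback of $\mathcal N$ to $M'$. Then $E=\sigma_*\mathcal N'$ is a vector bundle of rank 2 on $M$.

**Step 4:** Suppose that $E$ has a subsheaf $G$ of rank one. Adjunction gives non-zero maps $\sigma^*G\to\mathcal N'$ and $\sigma^*G\to\iota^*\mathcal N'$. Their ratio is a non-zero meromorphic section of $\Delta=\mathcal N'\otimes(\iota^*\mathcal N')^{-1}$. So the pullback of $\Delta$ to a resolution $\widetilde M$ of $M'$ is the line bundle of a divisor.

The ample bundle $\wp^*\mathcal O(1)$ on $C$ becomes flat on $\widetilde M$, so it has degree zero on every curve there. Hence all irreducible curves in $\widetilde M$ lie in fibers of $\widetilde M\to C$. It follows that $\Delta$ is trivial on a general fiber.

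On the other hand, on a general fiber over $[u]$, the bundle $\Delta$ is the pullback of $L_{u^2}|_C$ under a finite surjective map. Taking norms shows that it is non-trivial when $[u]$ is not a torsion point. This is a contradiction, so $E$ is not filtrable. ∎
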